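# A short proof that random planted CSPs can be solved below the $n^{k/2}$ threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu, Hsieh, Lin and Manohar proved that a random planted $k$-ary Boolean CSP with $2^{O(k)}\,n\,(n/\ell)^{k/2-1}\log n$ constraints can be solved in time $n^{O(\ell)}$. We give a short proof for their full range of parameters. It treats odd and even arity together, and its only non-elementary tool is the matrix Bernstein inequality. It uses no semidefinite programming, refutation theorem, trace-moment count or Johnson-scheme eigenvalues. For noisy $k$-XOR with advantage $\varepsilon$, it also improves their factor $\varepsilon^{-11}$ to $\varepsilon^{-4}$.

## 1. The theorems

Throughout, $x\in\{\pm1\}^n$ is an arbitrary planted assignment. For a set or tuple $C$ of indices, write $z_C=\prod_{i\in C}z_i$, counting multiplicity. Logarithms are natural, $\operatorname{sgn}0=1$, and $K=10^7$ is an unoptimized constant.

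**Planted CSPs.** Let $P:\{\pm1\}^k\to\{0,1\}$ be a predicate and $Q$ a distribution on $P^{-1}(1)$. To draw a planted constraint, choose $(i_1,\dots,i_k)\in[n]^k$ uniformly, choose $\xi\sim Q$ independently, and put $\sigma_j=\xi_jx_{i_j}$. The algorithm sees the indices and the signs $\sigma$. They define the constraint
$$P(\sigma_1z_{i_1},\dots,\sigma_kz_{i_k})=1,$$
which $z=x$ satisfies.

For $J\subseteq[k]$ put $\rho_J=\mathbb E\,\xi_J=2^k\widehat Q(J)$. The *complexity* $r$ of $Q$ is the least size of a nonempty $J$ with $|\rho_J|\ge2^{-k}$. Such a $J$ exists whenever $P\not\equiv1$ (see Section 5).

**Theorem A.** *Let $2k\le\ell\le n/8$ and $\kappa\ge1$, let $Q$ have complexity $r$, and suppose*
$$m\ \ge\ K\kappa\,64^k\,n\log n\cdot\max\{(n/\ell)^{r/2-1},1\}.$$
*Given $\ell$ and $m$ independent planted constraints, an algorithm running in time $\operatorname{poly}(m,n^\ell)$ outputs, with probability at least $1-n^{-\kappa}$, a satisfying assignment and a list of fewer than $2^{k+1}$ assignments containing $x$. The algorithm does not know $Q$.*

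**Noisy XOR.** A *$k$-ary equation of bias $\rho$* is a pair $(C,b)$, where $C\in[n]^k$ is uniform and $b=\eta\,x_C$. The noise $\eta\in\{\pm1\}$ is independent of $C$ and has mean $\rho$.

**Theorem B.** *Let $k\ge1$, $2k\le\ell\le n/8$, $\kappa\ge1$ and $0<|\rho|\le1$. Suppose*
$$m\ \ge\ K\kappa\,4^k\,n\log n\cdot\begin{cases}\rho^{-4}(n/\ell)^{k/2-1}&\text{if }k\ge2,\\ \rho^{-2}&\text{if }k=1.\end{cases}$$
*Given $\ell$ and $m$ independent $k$-ary equations of bias $\rho$, an algorithm running in time $\operatorname{poly}(m,n^\ell)$ outputs $x$ or $-x$ with probability at least $1-n^{-\kappa}$. If $k$ is odd and $\rho>0$, it outputs $x$ with this probability. The algorithm does not know $\rho$.*

These statements give the two main theorems of [BHLM], where $\rho=2\varepsilon$. Two points of comparison need a comment.

* **Running time.** For constant $\kappa$, the threshold in Theorem A is $n^{O(k)}$. So is the threshold in Theorem B under the hypothesis $\varepsilon^2/k\ge\Omega(n^{-1/2})$ of [BHLM]. Surplus samples can be ignored when recovering $x$, and a CSP instance has at most $(2n)^k$ distinct constraints to check. The time is therefore $n^{O(\ell)}$, apart from reading the input.
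* **The trivial predicate.** If no nonempty $J$ has $|\rho_J|\ge2^{-k}$, then $P\equiv1$ and we return any assignment, as [BHLM] does. No list guarantee is possible in general in this case, since a uniform $Q$ makes the input independent of $x$.

## 2. Previous proofs and what is new

Feldman, Perkins and Vempala [FPV] gave a polynomial-time algorithm at $\widetilde O(n^{k/2})$ constraints. Raghavendra, Rao and Schramm [RRS] established the trade-off in $\ell$ for refutation. For recovery, the main results are the following.

* **Basu, Hsieh, Lin and Manohar [BHLM]** proved Theorem A with a factor $2^{O(k)}$, and Theorem B with a factor $2^{O(k)}\varepsilon^{-11}$. They solve a sum-of-squares relaxation and use the semirandom refutation theorem of [HKM] as a black box. They then need a symmetrization argument, univariate positivity certificates, and separate roundings for odd and even $k$.
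* **Mao [Mao]** obtained the dependence $\rho^{-2}$ and removed the logarithm for small $\ell$, using color coding and dynamic programming.
* **Kothari [Kot]** gave a short proof for even $k$, with quadratic dependence on small biases. It shows that a semidefinite relaxation is exact, by applying matrix Bernstein to bands of Johnson eigenspaces. It does not treat odd $k$, which Theorem A needs whenever $r$ is odd.
* **Schmidhuber and Hastings [SH]** obtained the sharp bound $O(\rho^{-2}n(n/\ell)^{k/2-1})$ for fixed $k\ge3$, fixed $\rho$ and $\ell\log n\le n^{1-\Omega(1)}$. Their proof counts closed walks in normalized Kikuchi matrices, with separate constructions for the two parities.

See also [AMX] for a framework unifying search and refutation, and [BFKCS] for a method based on cycle enumeration.

**What is new.** Our contribution is the proof. We do not improve the sample bounds of [Mao, Kot, SH] where those apply. One argument covers every $k$, $\ell$ and $\rho$, and it rests on two short lemmas.

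1. We pack equations that share their first variable into small bundles and prune each bundle to a signed matching. The product of two such matchings has norm at most one. Because the pruning respects permutations of the variables, symmetry gives the mean and second moments of this product exactly, in terms of a single scalar (Lemma 1). This replaces the refutation theorem, including its odd case.
2. One averaging argument shows that any approximate top eigenvector contains a good assignment among the signs of its entries (Lemma 2). This replaces the relaxation and its rounding.

**Borrowed ideas.** Matrices indexed by $\ell$-sets are the Kikuchi matrices of [WEM] and, in another form, [Has]. Their analysis by matrix concentration at even arity is in [WEM], and rectangular versions appear in [WEM, JM]. Cancelling a shared variable is the classical Cauchy–Schwarz trick (see [CGL]), and pruning appears in [GKM, HKM]. The work [SH] also groups clauses by a root, imposes a local sparsity rule, and rounds by generating and validating candidates without an eigengap. The final vote follows [BQ, BHLM], and the reduction from CSPs to XOR is from [FPV].

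**The one tool.** Here $\|\cdot\|$ denotes the operator norm.

**Bernstein's inequality** [Tro, Theorem 1.6]. *Let $Y=Z_1+\dots+Z_t$ be a sum of independent real $N\times N$ matrices with $\|Z_j\|\le1$, $\mathbb EZ_jZ_j^{\top}\preceq\nu I$ and $\mathbb EZ_j^{\top}Z_j\preceq\nu I$. Then for $0<\delta\le1$,*
$$\Pr\big[\|Y-\mathbb EY\|\ge\delta\nu t\big]\le2N\exp(-\delta^2\nu t/4).\tag{1}$$

Indeed, centering the $Z_j$ gives matrices of norm at most $2$ and does not increase their second moments. The cited theorem then bounds the probability of a deviation $s$ by $2N\exp\big(-\frac{s^2/2}{\nu t+2s/3}\big)$, which implies (1). We use (1) once for matrices and twice for scalars.

## 3. The algorithm for noisy XOR

Call the first index of an equation its *head*, and the tuple of its other $k-1$ indices its *tail*. Split the equations into two halves of $M=\lfloor m/2\rfloor$ each. If $k=1$, perform only Step 4 below, with the empty product equal to $1$.

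For $k\ge2$, put
$$q=n/\ell,\qquad D=\lceil q^{k/2-1}/4\rceil,\qquad a=\lfloor k/2\rfloor,\qquad a'=k-1-a.$$
Note that $a\ge1$, that $a\ge a'\ge k/2-1$, and that $D\le q^{k/2-1}$.

A *row* is a subset of $[n]$ of size $\ell$, and a *column* is a subset of size $\ell-a+a'$. There are $N=\binom n\ell\le n^\ell$ rows. A row $S$ and a column $R$ are *adjacent* if $|S\setminus R|=a$, or equivalently $|R\setminus S|=a'$.

An equation *joins* an adjacent pair $(S,R)$ if its tail lists the elements of $S\setminus R$ in some order, followed by those of $R\setminus S$ in some order. We then say that it *touches* the row $S$ and the column $R$. The tail determines $S\triangle R$, so the pairs joined by one equation form a matching. If an equation $(C,b)$ with head $h$ joins $(S,R)$, then
$$b=\eta\,x_h\,x_S\,x_R.\tag{2}$$

A *bundle* is a list of $D$ equations with the same head. Its matrix is
$$G(S,R)=\begin{cases}b&\text{if a member }(C,b)\text{ joins }(S,R)\text{ and no other member touches row }S\text{ or column }R,\\0&\text{otherwise.}\end{cases}$$
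Each row and each column of $G$ has at most one nonzero entry.

**Algorithm.**

1. For each head, cut the first-half equations with that head, in order of appearance, into pairs of bundles. Discard the fewer than $2D$ left over. Let $(G_1,H_1),\dots,(G_t,H_t)$ be the matrices of all the pairs, and put
$$A=\sum_{j=1}^tG_jH_j^{\top}.$$
2. Find a unit vector $v$ that maximizes $v^{\top}Av$ to within an additive $1$.
3. For each set $U$ of size $\ell-1$, define a *candidate* $y^U\in\{\pm1\}^n$ by $y^U_i=\operatorname{sgn}v_{U\cup\{i\}}$ for $i\notin U$, and $y^U_i=1$ for $i\in U$. Let $y$ be a candidate maximizing $|F(y)|$, where $F(z)=\sum b\,z_C$ is summed over the first half.
4. Output $(\operatorname{sgn}V_1,\dots,\operatorname{sgn}V_n)$, where $V_i=\sum b\,y_{\operatorname{tail}(C)}$ is summed over the second-half equations with head $i$.

Step 2 asks for an approximate top eigenvector of $A+A^\top$, a symmetric integer matrix with entries of size at most $m$. The whole algorithm therefore runs in time $\operatorname{poly}(m,n^\ell)$.

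## 4. Proof of Theorem B

Let $k\ge2$ until the last step. Permutations of $[n]$ act transitively on rows, on columns, and on adjacent pairs. In particular, all rows have the same number $d$ of neighbours, and all columns have the same number $d'$.

Consider the random walk that moves from a row to a uniform adjacent column, and then to a uniform adjacent row. Its transition matrix
$$W(S,T)=\frac{\#\{\text{columns adjacent to both }S\text{ and }T\}}{dd'}$$
is symmetric and stochastic. Let $X$ be the diagonal matrix with entries $X(S,S)=x_S$, and write $\gamma(z)=\langle x,z\rangle/n$.

### One pair of bundles

**Lemma 1.** *Form two bundles from $2D$ independent equations conditioned to have head $h$. Let $G,H$ be their matrices and put $Z=GH^{\top}$. There is a number $\nu\ge4^{-k-2}\ell/n$, depending only on $n,k,\ell$, such that*
$$\|Z\|\le1,\qquad\mathbb EZZ^{\top}=\mathbb EZ^{\top}Z=\nu I,\qquad\mathbb EZ=\rho^2\nu\,XWX.$$

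*Proof.* Each row and column of $G$ and $H$ has at most one nonzero entry, equal to $\pm1$. Hence $\|Z\|\le\|G\|\,\|H\|\le1$.

The support of $G$ depends only on the tails, whose joint law is invariant under permutations of $[n]$. So the probability $\theta$ that $G(S,R)\ne0$ is the same for all adjacent pairs. A given row is therefore nonzero with probability $p=d\theta$, and a given column with probability $p'=d'\theta$. Put $\nu=pp'$.

*Second moments.* The matrices $GG^{\top}$ and $H^{\top}H$ are diagonal. They indicate the nonzero rows of $G$ and the nonzero columns of $H$, respectively. By independence,
$$\mathbb EZZ^{\top}=\mathbb E\big[G\,\mathbb E[H^{\top}H]\,G^{\top}\big]=p'\,\mathbb EGG^{\top}=\nu I.$$
Since $Z^{\top}$ has the same law as $Z$, also $\mathbb EZ^\top Z=\nu I$.

*Mean.* The noise is independent of the tails. By (2), $\mathbb EG(S,R)=\theta\rho\,x_hx_Sx_R$ for adjacent pairs, and likewise for $H$. The factors $x_h$ and $x_R$ cancel in the product, so
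$$\mathbb EZ(S,T)=\theta^2\rho^2\,x_Sx_T\cdot dd'\,W(S,T)=\rho^2\nu\,x_S\,W(S,T)\,x_T.$$

*Size of $\nu$.* Let $\alpha$ be the probability that one equation touches a given row $S$, and $\beta$ the probability that it touches a given column $R$.

The first event says that the tail consists of $a$ distinct elements inside $S$, followed by $a'$ distinct elements outside $S$. The second says that it consists of $a$ distinct elements outside $R$, followed by $a'$ distinct elements inside $R$. Since $2k\le\ell\le n/8$, each successive inside entry has between $\ell/2$ and $\ell$ choices, and each outside entry has between $n/2$ and $n$. Thus
$$2^{1-k}q^{-a}\le\alpha\le q^{-a},\qquad2^{1-k}q^{-a'}\le\beta\le q^{-a'}.$$
In particular, $\alpha,\beta\le q^{1-k/2}$ and $\alpha\beta\ge(4q)^{1-k}$.

Given that one member of the bundle joins $(S,R)$, the probability that another member touches $S$ or $R$ is at most $(D-1)(\alpha+\beta)\le1/2$. So each member supplies an entry to a given row with probability at least $\alpha/2$. These $D$ events are disjoint, so $p\ge D\alpha/2$. Likewise $p'\ge D\beta/2$. Therefore
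$$\nu\ \ge\ \frac{D^2\alpha\beta}4\ \ge\ \frac{q^{k-2}(4q)^{1-k}}{64}\ =\ \frac{4^{-k-2}}q.\qquad\square$$

### Rounding

**Lemma 2.** *If a unit vector $v$ satisfies $v^{\top}XWXv\ge0.95$, then some candidate has $|\gamma(y^U)|\ge1/2$.*

*Proof.* Put $w=Xv$. If $w_Sw_T\le0$, then $w_S^2\le(w_S-w_T)^2$. Since $W$ is symmetric and stochastic,
$$\sum_Sw_S^2\Pr_{T\sim W(S,\cdot)}[w_Sw_T\le0]\ \le\ \sum_{S,T}W(S,T)(w_S-w_T)^2\ =\ 2-2w^{\top}Ww\ \le\ 0.1.$$
The weights $w_S^2$ sum to $1$, so we can fix a row $S$ with $\Pr_T[w_Sw_T>0]\ge0.9$.

We may generate $T$ as follows. Choose a random column $R$ adjacent to $S$, delete $a'$ random elements from it, and insert $a\ge1$ distinct random elements of $[n]\setminus R$, one at a time. By averaging, we can fix every choice except the last insertion so that $w_Sw_T>0$ still has probability at least $0.9$.

Now $T=U\cup\{i\}$, where $U$ is fixed and $i$ is uniform outside $R\cup U$. We have
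$$|R\cup U|=\ell+a'-1\le5\ell/4\le5n/32.$$
So at least $0.9\cdot\frac{27}{32}n>\frac34n$ indices $i\notin U$ satisfy
$$0<w_S\,w_{U\cup\{i\}}=(w_Sx_U)\,x_i\,v_{U\cup\{i\}}.$$
On all these indices, $y^U$ agrees with $\operatorname{sgn}(w_Sx_U)\,x$. $\square$

### Completing the proof

Put $L=\kappa\log n$. Since $M\ge m/3$, for every $k\ge1$ we have
$$M\ \ge\ (K/3)\,4^k\rho^{-2}nL.\tag{3}$$

**Some candidate is good.** Condition on the heads in the first half. This fixes the grouping into bundles and leaves the $t$ summands of $A$ independent. Fewer than $2Dn$ equations are discarded and $D\le q^{k/2-1}$, so
$$t\ \ge\ \frac M{2D}-n\ \ge\ \frac K7\,4^k\rho^{-4}nL.$$
Lemma 1 then gives $\rho^4\nu t\ge K\ell L/112$. It also gives $\mathbb EA=\lambda XWX$, where $\lambda=\rho^2\nu t\ge60$.

Apply (1) with $\delta=\rho^2/60$. It shows that $\|A-\mathbb EA\|\le\lambda/60$, except with probability
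$$2N\exp(-\rho^4\nu t/14400)\le2n^\ell e^{-6\ell L}.$$
The unit vector $u=X\mathbf 1/\sqrt N$ satisfies $u^{\top}(\mathbb EA)u=\lambda$, because $W\mathbf 1=\mathbf 1$. Hence
$$v^{\top}(\mathbb EA)v\ \ge\ v^{\top}Av-\frac\lambda{60}\ \ge\ u^{\top}Au-1-\frac\lambda{60}\ \ge\ \lambda-1-\frac{2\lambda}{60}\ \ge\ 0.95\lambda.$$
By Lemma 2, some candidate has $|\gamma(y^U)|\ge1/2$.

**The selected candidate is good.** Now drop the conditioning. For each fixed $z\in\{\pm1\}^n$, the score $F(z)$ is a sum of $M$ independent signs of mean $\rho\,\gamma(z)^k$. Apply the scalar case of (1) with variance parameter $1$ and $\delta=|\rho|2^{-k-2}$. By (3) and a union bound, except with probability $2^{n+1}e^{-KnL/192}$,
$$\left|\frac{F(z)}{\rho M}-\gamma(z)^k\right|\le2^{-k-2}\qquad\text{for all }z\in\{\pm1\}^n.$$
Since $|F(y)|\ge|F(y^U)|$, it follows that
$$|\gamma(y)|^k\ \ge\ 2^{-k}-2\cdot2^{-k-2}\ =\ 2^{-k-1}.$$

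**The vote is exact.** Fix the first half so that this last bound holds, and put $g=\gamma(y)^{k-1}$. If $k=1$, the proof starts here with $g=1$. In either case $|g|\ge2^{-k-1}$.

The second-half equations contribute independently to $V_i$. Each contribution lies in $\{0,\pm1\}$, has second moment $1/n$, and has mean $\rho g\,x_i/n$. Apply the scalar case of (1) with variance parameter $1/n$ and $\delta=|\rho|2^{-k-1}$. By (3) and a union bound, except with probability $2ne^{-KL/48}$,
$$|V_i-\mathbb EV_i|<\delta M/n\le|\mathbb EV_i|\qquad\text{for all }i.$$
The output is then $\operatorname{sgn}(\rho g)\,x$. If $k$ is odd then $g>0$, so for $\rho>0$ the output is $x$.

Each of the three failure probabilities is less than $n^{-\kappa}/3$. This proves Theorem B. $\blacksquare$

## 5. Proof of Theorem A

We first check that $r$ is defined when $P\not\equiv1$. If $P(s)=0$, then $\xi\ne s$ always, and so
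$$0=\mathbb E\prod_{j=1}^k(1+s_j\xi_j)=1+\sum_{J\ne\emptyset}s_J\rho_J.$$
Hence some nonempty $J$ has $|\rho_J|\ge2^{-k}$.

For each nonempty $J\subseteq[k]$, replace every constraint by the pair $\big((i_j)_{j\in J},\,\sigma_J\big)$. Since $\sigma_J=\xi_J\prod_{j\in J}x_{i_j}$, these pairs are $m$ independent $|J|$-ary equations of bias $\rho_J$. Run the algorithm of Theorem B on them, and add its output and the negation of its output to the list. The final list has at most $2(2^k-1)$ members.

Some $J$ of size $r$ has $|\rho_J|\ge2^{-k}$. For this $J$ we have $4^r\rho_J^{-2}\le4^r\rho_J^{-4}\le64^k$, so the hypothesis of Theorem B holds. With probability at least $1-n^{-\kappa}$, the list therefore contains $x$, which satisfies every constraint. Test each member of the list against the instance and return one that satisfies it. $\blacksquare$
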